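\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\gal}{\mathrm{Gal}}
\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}{Remark}[section]

\begin{document}
\title{Power means and an elementary proof of the optimal \textsc{Ax-Sen-Tate} theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}
Throughout, $K$ is a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p>0$. The group $G=\gal(\bar K/K)$ acts by isometries on the completion $C$ of an algebraic closure $\bar K$. We scale the valuation $v$ of $C$ so that $v(p)=1$, fix a uniformizer $\pi$ of $K$, and write $v(\pi)=1/e$. The equality $C^G=K$ has the following quantitative form (see \cite{ax}).

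\begin{theo}[Ax]
Let $A\in\R$. An element $x\in C$ with $v(\sigma x-x)\geq A$ for all $\sigma\in G$ satisfies $v(x-y)\geq A-\frac{p}{(p-1)^2}$ for some $y\in K$.
\end{theo}

\textsc{Le Borgne} showed that the best constant is $\frac1{p-1}$, as the case $m=0$ of a characterization of such elements $x$ (see \cite{leb}, Theorem 1.7). Choose $\pi_m\in\bar K$, for $m\in\N=\{0,1,\dots\}$, with $\pi_0=\pi$ and $\pi_{m+1}^p=\pi_m$, and put
$$K_m=K(\pi_m),\qquad K_\infty=\bigcup_{m\in\N}K_m,\qquad c_m=\frac{1}{p^m(p-1)}.$$

\begin{theo}[Le Borgne; Theorem \ref{main} below]
Let $x\in C$ and $A\in\R$. One has $v(\sigma x-x)\geq A$ for all $\sigma\in G$ if and only if each $K_m$ contains an element $y_m$ with $v(x-y_m)\geq A-c_m$.
\end{theo}

We give a short proof of this theorem from first principles. As in \cite{leb}, we first approximate $x$ by an element of $K_\infty$ and then compute inside $K_\infty$. The approximation is the deep step. In \cite{leb} it is obtained by the method of \textsc{Tate} \cite{tat}: one determines the ramification breaks of $K_\infty/K$ to see that it is arithmetically profinite, bounds differents by an integral over the upper ramification filtration, and deduces that traces are almost surjective. A version for all deeply ramified fields is proved by \textsc{Temkin} (\cite{tem}, Proposition 3.1.7), by an induction through intermediate fields.

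Our contribution is to replace this step by one observation. The arithmetic mean of the conjugates $z_1,\dots,z_d$ of an element $z$ can be a poor approximation to $z$, because of the division by $d$. But if the ratios $z_i/z$ are principal units and $q$ is a large power of $p$, then the \emph{power mean}
$$\Big(\frac{z_1^q+\dots+z_d^q}{d}\Big)^{1/q}$$
approximates $z$ with a relative error of valuation at least $1/q$. The root is only needed modulo $p$, and to this precision it exists in $K_\infty$. Repeating the operation gives the approximation we want. The proof uses no ramification groups, differents, tilting or almost purity, and it does not use \textsc{Ax}'s theorem.

Two earlier arguments are close in spirit. \textsc{Ax} treats characteristic $p$ in \cite{ax} by repeatedly taking $p$-th roots of symmetric functions of the conjugates. Successive approximation by solving equations modulo $p$ is familiar for perfectoid fields (see \textsc{Kedlaya}'s argument in \cite{sch}, Proposition 3.8). The choice of $K_\infty$, and the comparison of denominators that proves Lemma \ref{monomials}, are due to \textsc{Le Borgne} (proof of Theorem 1.6 in \cite{leb}). We reprove that computation in a shorter form, and obtain the converse implication from a telescoping sum instead of a study of best approximations.

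The first part contains the whole proof. The second recalls how a result of \textsc{Sen} follows.

\section{The optimal form of \textsc{Ax}'s theorem.}
We rely on three textbook facts.
\begin{itemize}
\item The polynomial $X^{p^m}-\pi$ is Eisenstein. So $K_m/K$ has degree $p^m$, and $K_m$ has uniformizer $\pi_m$ and residue field $k$.
\item Every integer of $K_m$ is a power series in $\pi_m$ whose coefficients are Teichm\"uller representatives $[a]$, with $a\in k$.
\item A root of unity $\zeta$ of order $p^{m+1}$ satisfies $v(\zeta-1)=c_m$.
\end{itemize}
For $x\in C$, put
$$\delta(x)=\inf_{\sigma\in G}v(\sigma x-x)\in\R\cup\{+\infty\}.$$
Clearly $\delta(x)\geq v(x)$ and $\delta(x\pm y)\geq\min(\delta(x),\delta(y))$. Hence
\begin{equation}\label{near}
\delta(y)\geq\min\big(\delta(x),v(x-y)\big)\qquad\text{for all }x,y\in C.
\end{equation}
It also follows, as for a valuation, that if $\delta$ takes distinct values on the terms of a finite sum, then its value on the sum is the least of them.

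\subsection{Approximation by power means.}
We write $a\equiv b$ when $v(a-b)\geq1$. If $q$ is a power of $p$, then $t\mapsto t^q$ is a ring endomorphism of $\Or_C/p\Or_C$. We begin with a standard property of $K_\infty$.

\begin{lem}\label{root}
Let $q=p^s$ and $b\in K_\infty^\times$. There exists $w\in K_\infty$ such that $w^q/b\equiv1$.
\end{lem}
\begin{proof}
Write $b=\pi_n^ju$, with $j\in\Z$ and $u$ a unit of some $\Or_{K_n}$. Then $u\equiv\sum_i[a_i]\pi_n^i$, a finite sum. As $k$ is perfect, we may put $w=\pi_{n+s}^j\sum_i[a_i^{1/q}]\pi_{n+s}^i$. We get $w^q/\pi_n^j\equiv u$, and we divide by $u$.
\end{proof}

\begin{prop}\label{approx}
Let $x\in C$ and let $B<\delta(x)$ be real. There exists $y\in K_\infty$ with $v(x-y)\geq B$.
\end{prop}
\begin{proof}
Fix $\eta>0$ with $\delta(x)\geq B+\eta$. By (\ref{near}), we may replace $x$ by any $x'$ with $v(x-x')\geq B+\eta$, so we assume $x\in\bar K$. Let $x_1,\dots,x_d$ be the conjugates of $x$ over $K_\infty$. When $v(u-1)\geq\eta$, the binomial formula gives $v(u^p-1)\geq v(u-1)+\min(\eta,1)$. We can therefore fix a power $q$ of $p$ such that, for all $u\in C$,
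\begin{equation}\label{q}
v(u-1)\geq\eta\quad\Longrightarrow\quad v(u^q-1)\geq1+v(d).
\end{equation}

Suppose that $y\in K_\infty$ and that $z=x-y$ has valuation less than $B$. The element
$$b=\frac1d\sum_{i=1}^d(x_i-y)^q$$
is symmetric in the $x_i$, so it lies in $K_\infty$. The ratios $u_i=(x_i-y)/z$ satisfy $v(u_i-1)=v(x_i-x)-v(z)\geq\eta$. By (\ref{q}),
$$\frac{b}{z^q}=1+\frac1d\sum_{i=1}^d(u_i^q-1)\equiv1.$$
In particular $b\neq0$, and Lemma \ref{root} gives $w\in K_\infty$ with $(w/z)^q\equiv1$. Then $w/z$ is a unit and $(1-w/z)^q\equiv1-(w/z)^q\equiv0$. Thus $v(1-w/z)\geq1/q$, that is,
$$v\big(x-(y+w)\big)\geq v(x-y)+\frac1q.$$
The number $q$ does not depend on $y$. Starting from $y=0$ and replacing $y$ by $y+w$ finitely many times, we reach $v(x-y)\geq B$.
\end{proof}

\subsection{Computation in the extension $K_\infty/K$.}
For $r=i/p^n\in\Z[1/p]\cap[0,1)$, put $\pi^r=\pi_n^i$; this depends only on $r$. The \emph{level} $\ell(r)$ is the least $\ell\in\N$ with $p^\ell r\in\Z$. The $\pi^r$ of level at most $m$ form a basis of $K_m$ over $K$. So each element of $K_\infty$ is uniquely a finite sum $\sum_ra_r\pi^r$ with $a_r\in K$.

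\begin{lem}\label{monomials}
For $y=\sum_ra_r\pi^r\in K_\infty$, one has
$$v(y)=\min_r\,v(a_r\pi^r)\qquad\text{and}\qquad\delta(y)=\min_{r\neq0}\,\big(v(a_r\pi^r)+c_{\ell(r)-1}\big).$$
\end{lem}
\begin{proof}
We consider only the nonzero terms. Their valuations are distinct, since $e\,v(a_r\pi^r)\in r+\Z$. This gives the first formula.

The term $a_0$ does not affect $\delta(y)$. Let $r=i/p^\ell$, with $\ell\geq1$ and $p\nmid i$. As $\sigma$ runs over $G$, the ratio $\sigma\pi_\ell/\pi_\ell$ runs over all the $p^\ell$-th roots of unity, and so does its $i$-th power. Therefore $\delta(a_r\pi^r)=v(a_r\pi^r)+c_{\ell-1}$. In particular, $\delta$ takes distinct values on terms of the same level. It also does so on terms of different levels, because the rational number
$$e\,\delta(a_r\pi^r)\in\frac{i}{p^\ell}+\frac{e}{p^{\ell-1}(p-1)}+\Z$$
has $p$-adic valuation exactly $-\ell$. This gives the second formula.
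\end{proof}

\subsection{Proof of the theorem.}

\begin{thm}\label{main}
For $x\in C$ and $A\in\R$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $v(\sigma x-x)\geq A$ for all $\sigma\in G$;
\item for every $m\in\N$, there exists $y_m\in K_m$ with $v(x-y_m)\geq A-\frac{1}{p^m(p-1)}$.
\end{enumerate}
\end{thm}
\begin{proof}
$(i)\Rightarrow(ii)$. Fix $m$, and let $B<A$. Proposition \ref{approx} gives $y\in K_\infty$ with $v(x-y)\geq B$, and $\delta(y)\geq B$ by (\ref{near}). By Lemma \ref{monomials}, each term of $y$ of level $\ell>m$ has valuation at least $B-c_{\ell-1}\geq B-c_m$. The sum $z_B\in K_m$ of the other terms thus satisfies
$$v(x-z_B)\geq B-c_m.$$
Now fix $B<A$ so close to $A$ that the discrete group $v(K_m^\times)$ does not meet $[B-c_m,A-c_m)$. For $B<B'<A$, the valuation of $z_B-z_{B'}\in K_m$ is at least $B-c_m$, hence at least $A-c_m$. So $v(x-z_B)\geq B'-c_m$. Letting $B'$ tend to $A$ shows that $y_m=z_B$ is as required.

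\medskip
$(ii)\Rightarrow(i)$. The difference $y_{m+1}-y_m$ has valuation at least $A-c_m$, and its terms have level at most $m+1$. The two formulas of Lemma \ref{monomials} then give $\delta(y_{m+1}-y_m)\geq A$. Since $\delta(y_0)=+\infty$, summing these differences gives $\delta(y_m)\geq A$ for all $m$. By (\ref{near}), $\delta(x)\geq A-c_m$ for all $m$, and so $\delta(x)\geq A$.
\end{proof}

\begin{rmq}
No $c_m$ can be lowered. Indeed, $x=\pi_{m+1}$ has $\delta(x)=v(x)+c_m$, while $v(x-y)\leq v(x)$ for all $y\in K_m$ because $v(x)\notin v(K_m^\times)$. For $m=0$, this shows that the best constant in \textsc{Ax}'s theorem is $\frac1{p-1}$.
\end{rmq}

\begin{cor}
For every $x\in C$,
$$\inf_{\sigma\in G}v(\sigma x-x)=\inf_{m\in\N}\ \sup_{y\in K_m}\big(v(x-y)+c_m\big).$$
\end{cor}
\begin{proof}
Apply $(i)\Rightarrow(ii)$ to each real $A$ less than the left side, and $(ii)\Rightarrow(i)$ to each real $A$ less than the right side.
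\end{proof}
This is Corollary 1.8 of \cite{leb}, where the arXiv text has $\inf$ and $\sup$ interchanged by a misprint.

\section{Application to $H^1(G,\Or_{\bar K})$.}
\textsc{Le Borgne} deduces the following result of \textsc{Sen} (\cite{sen}, Theorem 3) from the case $m=0$. We repeat the deduction, which together with the first part gives an elementary proof. The module $\Or_{\bar K}$ carries the discrete topology.

\begin{prop}
For every integer $n\geq\frac{e}{p-1}$, one has $\pi^nH^1(G,\Or_{\bar K})=0$.
\end{prop}
\begin{proof}
By the additive form of Hilbert's Theorem 90, $H^1(G,\bar K)=0$. A continuous cocycle with values in $\Or_{\bar K}$ is therefore of the form $\sigma\mapsto\sigma x-x$, with $x\in\bar K$ and $\delta(x)\geq0$. Theorem \ref{main} gives $y\in K$ with $v(x-y)\geq-\frac1{p-1}$. The element $\pi^n(x-y)$ is integral, and its coboundary is $\pi^n$ times the given cocycle.
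\end{proof}
For the finer description of this module, which starts from Theorem \ref{main} for all $m$, see \cite{leb}, \S2.

\end{document}
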